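\documentclass[letterpaper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\red}{Red}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Down}{I^{\downarrow}}
\newcommand{\Up}{I^{\uparrow}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}

\begin{document}
\title[Macdonald's identity by subtraction]{Macdonald's reduced word identity by one subtraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from first principles, of Macdonald's reduced word identity for dominant permutations. We insert a crossing just below a fixed wire in every possible way, do the same just above it, and subtract. The non-reduced words cancel, and the identity comes down to $h-(h-1)=1$. The argument needs no Schubert polynomials, braid relations or bumping algorithm. Young's bijection and his Markov growth process follow from the same cancellation.
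\end{abstract}

\maketitle

%=================================================================================
\section{Introduction and notation}
\label{sec:intro}

Macdonald's identity for a dominant permutation says that a certain weighted count of its reduced words is a factorial. The statement is elementary, but its known proofs pass through Schubert polynomials, pipe dreams or Little's bumping algorithm. Here we derive it from the fact that two wires which cross twice do so once in each direction. We first fix notation, keeping the conventions of Young~\cite{young}.

\subsection{Permutations, reduced words and wiring diagrams}

Our permutations act on the positive integers and move only finitely many of them. We identify $\pi$ with the list $\pi(1),\pi(2),\ldots$. A pair of values is \emph{inverted} in $\pi$ if the larger comes first, and $\ell(\pi)$ is the number of inverted pairs. We write $\tau_{x,y}$ for the transposition of $x$ and $y$, so that $\tau_{x,y}\pi$ is the list $\pi$ with the values $x$ and $y$ exchanged. Put $[k]=\{1,\ldots,k\}$.

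A \emph{word} is a sequence $\bfa=(a_1,\ldots,a_k)$ of positive integers. Start with the list $1,2,3,\ldots$, and for $t=1,\ldots,k$ exchange the entries in places $a_t$ and $a_t+1$. If the final list is $\pi$, then $\bfa$ is a \emph{word for} $\pi$. It is \emph{reduced} if also $k=\ell(\pi)$. The set of reduced words for $\pi$ is $\red(\pi)$.

Write the successive lists as columns, with place $1$ at the top. The path traced by the value $x$ is \emph{wire} $x$, and its place in a list is its \emph{height}. The letter $a_t$ is a \emph{crossing} at \emph{position} $t$: the wire at height $a_t$ moves down, and the wire at height $a_t+1$ moves up. Two facts are immediate from this description.

\begin{enumerate}
\item[(W1)] The crossings of two given wires alternate in direction, and the smaller wire moves down at the first. So the wires cross an odd number of times exactly when they form an inverted pair. In a reduced word, therefore, inverted pairs cross once and other pairs never cross.
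\item[(W2)] Inserting or deleting a crossing of wires $x$ and $y$ exchanges the values $x$ and $y$ in all later lists. So it turns a word for $\pi$ into a word for $\tau_{x,y}\pi$, and it does not affect which of the other letters are crossings of $x$ with $y$.
\end{enumerate}

If $\pi$ fixes every integer greater than $n$, then by (W1) its reduced words use only letters less than $n$. In particular $\red(\pi)$ is finite.

\subsection{Dominant permutations and Macdonald weight}

\begin{definition}
The \emph{Rothe diagram} of $\pi$ consists of the cells $(x,j)$, in row $x$ and column $j$, for which $x<\pi(j)$ and $x\notin\{\pi(1),\ldots,\pi(j-1)\}$. We call $\pi$ \emph{dominant} if this is the Young diagram of a partition.
\end{definition}

The diagram has $\ell(\pi)$ cells, one for each inverted pair $\{x,\pi(j)\}$. For instance, $321$ and $4213$ are dominant, with row lengths $(2,1)$ and $(2,1,1)$.

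\begin{definition}
The \emph{Macdonald weight} of a word is $\mu(\bfa)=a_1a_2\cdots a_k$. We put $M(\pi)=\sum_{\bfa\in\red(\pi)}\mu(\bfa)$.
\end{definition}

\begin{theorem}[{Macdonald \cite[(6.11)]{macdonald}}]
\label{thm:macdonald}
If $\pi$ is dominant and its Rothe diagram has $k$ cells, then
\[
\sum_{\bfa\in\red(\pi)}\mu(\bfa)=k!.
\]
\end{theorem}

\subsection{Results}

We prove Theorem~\ref{thm:macdonald} in Sections~\ref{sec:cell} and~\ref{sec:insertion}, using nothing beyond (W1) and (W2).

The main result of~\cite{young} is a bijective proof of this theorem, which comes with a growth process. We obtain both in Sections~\ref{sec:bijection} and~\ref{sec:markov}, again without quoting any result. To state the bijection, call a word \emph{labelled} if each letter $a_t$ carries a label from $[a_t]$. A word $\bfa$ has $\mu(\bfa)$ labellings, so the set $L(\pi)$ of labelled reduced words for $\pi$ has $M(\pi)$ elements.

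\begin{theorem}[{Young \cite{young}, in labelled form}]
\label{thm:bijection}
Let $\pi$ be dominant with Rothe diagram $\lambda\vdash k$. For each standard Young tableau $T$ of shape $\lambda$, applying Algorithm~\ref{alg:insert bump} to the cells of $\lambda$ in the order given by $T$ defines a bijection
\[
[1]\times[2]\times\cdots\times[k]\longrightarrow L(\pi).
\]
\end{theorem}

\subsection{Generalizations and literature review}

For an arbitrary permutation, Macdonald's formula reads $M(\pi)=\ell(\pi)!\,\mathfrak{S}_\pi(1,1,\ldots)$, where $\mathfrak{S}_\pi$ is the Schubert polynomial. There are algebraic proofs by Macdonald~\cite{macdonald}, Fomin--Stanley~\cite{fomin-stanley} and Nadeau--Tewari~\cite{nadeau-tewari}, and a notably short one by Hamaker--Pechenik--Speyer--Weigandt~\cite{hpsw}. The proofs in~\cite{macdonald,hpsw} are brief once Schubert polynomials have been constructed. That construction rests on the braid relations for divided differences and on the fact that commutation and braid moves connect the reduced words of a permutation. To reach Theorem~\ref{thm:macdonald} one must also show that a dominant Schubert polynomial is a monomial. The proof below has none of these prerequisites, and it also yields a bijection.

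Young's proof~\cite{young} is the closest to ours. It quotes a lemma on nearly reduced words and five properties of Little's bumping algorithm~\cite{little}. It then uses $132$-avoidance to show that upward bumps reach an auxiliary wire $0$, builds a weight-preserving operator from the intermediate stages of a bump, and passes to the adjoint. Billey--Holroyd--Young~\cite{bhy} extend the bijection to all permutations by means of bounded bumps and pipe dreams. Dennin~\cite[Section 7]{dennin} gives another general bijection by rectifying pipe dreams.

Several of our ingredients come from this literature. Adding one cell at a time, and inserting crossings along the wire named by its row, are Young's ideas. Algorithm~\ref{alg:insert bump} is his insert-bump map, and labelled words are the bounded pairs of~\cite{bhy}. Passing between the two crossings of a pair of wires is the elementary step of Little's algorithm. The path argument of Section~\ref{sec:bijection} is an instance of the Garsia--Milne involution principle~\cite{garsia-milne}, and Lam--Shimozono~\cite{lam-shimozono} describe Little's algorithm by a similar graph.

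What we add is the observation that no bump has to be followed. Proposition~\ref{prop:cancel} cancels all the non-reduced words at once. This proves the identity before any algorithm is defined, and the termination and bijectivity of the algorithm then come out as consequences. Section~\ref{sec:general}, which is not needed for either theorem, shows that the same cancellation gives the general formula when combined with Monk's rule.

%=================================================================================
\section{Adding a cell}
\label{sec:cell}

Let $\lambda$ be a Young diagram with column lengths $c_1\geq c_2\geq\cdots$, padded with zeros. Exactly one permutation has Rothe diagram $\lambda$, and it is built from left to right by the rule
\begin{equation}
\label{eqn:greedy}
\text{the $j$th entry is the least unused integer greater than $c_j$.}
\end{equation}
Indeed, column $j$ of a Rothe diagram records the unused integers less than the $j$th entry, and this set can equal $[c_j]$ only if \eqref{eqn:greedy} holds. Conversely, under \eqref{eqn:greedy} all earlier entries exceed $c_j$, so the set does equal $[c_j]$. Once $c_j=0$ the rule lists the remaining integers in increasing order, so it produces a permutation.

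From here through Proposition~\ref{prop:step}, let $\sigma$ and $\pi$ be dominant permutations whose diagrams have $k-1$ and $k$ cells respectively and differ by a single cell, in row $r$.

\begin{lemma}
\label{lem:cell}
We have $\pi=\tau_{r,s}\sigma$ for some $s>r$ such that $\{r,s\}$ is inverted in $\pi$. In a reduced word for $\sigma$, every wire other than $s$ which is ever adjacent to wire $r$ crosses wire $r$ somewhere.
\end{lemma}

\begin{proof}
Let the extra cell be $(r,j)$. The column lengths for $\sigma$ satisfy $c_i\geq r$ for $i<j$, $c_j=r-1$, and $c_i<r$ for $i>j$. By \eqref{eqn:greedy}, the first $j-1$ entries of $\sigma$ exceed $r$, the $j$th entry is $r$, and the later entries exceeding $r$ appear in increasing order. Call these $s<s'<s''<\cdots$.

For $\pi$, the rule makes the same first $j-1$ choices and then takes $s$, leaving $r$ unused instead. No unused integer lies between $r$ and $s$, and both exceed every later $c_i$. So the later choices are unchanged, except that $r$ replaces $s$. This proves the first claim.

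The values not inverted with $r$ in $\sigma$ are exactly $s,s',s'',\ldots$, and no two of these are inverted. By (W1), the wires $r,s,s',s'',\ldots$ stay in this order throughout a reduced word for $\sigma$. Hence wire $s$ always separates wire $r$ from $s',s'',\ldots$, while all remaining wires cross wire $r$.
\end{proof}

%=================================================================================
\section{The two insertion maps}
\label{sec:insertion}

At any position we can make wire $r$ cross either of its neighbours. We compare the two choices.

\begin{definition}
For $\bfb\in\red(\sigma)$ and $t\in[k]$, let $h=h(\bfb,t)$ be the height of wire $r$ after the first $t-1$ letters of $\bfb$. Put
\begin{align*}
\Down(\bfb,t)&=(b_1,\ldots,b_{t-1},\,h,\,b_t,\ldots,b_{k-1}),\\
\Up(\bfb,t)&=(b_1,\ldots,b_{t-1},\,h-1,\,b_t,\ldots,b_{k-1}),
\end{align*}
the second being defined only when $h>1$.
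\end{definition}

At the new crossing, wire $r$ moves down in the first word and up in the second.

\begin{proposition}
\label{prop:cancel}
The maps $\Down$ and $\Up$ are injective, and their images satisfy
\[
\im\Down=\im\Up\sqcup\red(\pi).
\]
\end{proposition}

\begin{proof}
Let $\bfa$ belong to any of these three sets. By (W2) and Lemma~\ref{lem:cell}, it is a word of length $k$ for $\tau_{r,x}\sigma$, for a unique $x\neq r$. If $\bfa$ arises by insertion, the inserted crossing must therefore be between $r$ and $x$. Conversely, deleting any crossing of $r$ and $x$ from $\bfa$ leaves a word of length $k-1$ for $\sigma$, which is reduced. So $\bfa$ has one preimage under $\Down$ for each time $r$ crosses $x$ downward, and one under $\Up$ for each time $r$ crosses $x$ upward.

If $x=s$, then $\bfa\in\red(\pi)$. By (W1), wire $r$ crosses wire $s$ exactly once, downward. So $\bfa$ has one preimage under $\Down$ and none under $\Up$.

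If $x\neq s$, then $\bfa\notin\red(\pi)$, so $\bfa$ arises by insertion into some $\bfb\in\red(\sigma)$ at a moment when $x$ is adjacent to $r$. By Lemma~\ref{lem:cell} and (W1), these wires cross exactly once in $\bfb$. They therefore cross exactly twice in $\bfa$, once in each direction. So $\bfa$ has one preimage under each map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:macdonald}]
Subtract the total weight of $\im\Up$ from that of $\im\Down$. Since $h-1=0$ wherever $\Up$ is undefined, Proposition~\ref{prop:cancel} gives
\begin{equation}
\label{eqn:subtract}
M(\pi)=\sum_{\bfb\in\red(\sigma)}\ \sum_{t=1}^{k}\bigl(h-(h-1)\bigr)\,\mu(\bfb)=k\,M(\sigma).
\end{equation}
Every nonempty Young diagram has a removable corner, and the identity permutation has $M=1$. Induction on $k$ gives $M(\pi)=k!$.
\end{proof}

For an example, take $\sigma=321$ and $\pi=4213$, so that $r=3$ and $s=4$. The table lists all the insertions, with the new letter underlined.
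\[
\begin{array}{c|cccc|cccc}
\bfb & \multicolumn{4}{c|}{121} & \multicolumn{4}{c}{212}\\
t & 1&2&3&4&1&2&3&4\\ \hline
\Down & \underline{3}121 & 1\underline{3}21 & 12\underline{2}1 & 121\underline{1}
      & \underline{3}212 & 2\underline{2}12 & 21\underline{1}2 & 212\underline{1}\\
\Up   & \underline{2}121 & 1\underline{2}21 & 12\underline{1}1 &
      & \underline{2}212 & 2\underline{1}12 & &
\end{array}
\]
Each of the five words in the last row also occurs in the row above. The words left over are $3121$, $1321$ and $3212$. These are the reduced words for $4213$, and their total weight is $6+6+12=4!$.

%=================================================================================
\section{The insert-bump map}
\label{sec:bijection}

To turn the subtraction into a bijection, we keep replacing $\Up(\bfb,t)$ by $\Down(\bfb,t)$ until the word is reduced.

\begin{algorithm}[Insert-bump]
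\label{alg:insert bump}
Input: a labelled reduced word $\bfb$ for $\sigma$, and $t\in[k]$.
\begin{enumerate}
\item Set $\bfa\leftarrow\Down(\bfb,t)$. The old letters keep their labels, and the new letter $h$ gets the label $h$.
\item If the two wires which cross at position $t$ cross nowhere else, return $\bfa$.
\item Otherwise move $t$ to their other crossing, add $1$ to $a_t$ without changing its label, and go to step 2.
\end{enumerate}
\end{algorithm}

In the example above, $\bfb=212$ and $t=3$ give $21\underline{1}2\to2\underline{2}12\to\underline{3}212$.

\begin{proposition}
\label{prop:step}
Algorithm~\ref{alg:insert bump} is well defined, terminates, and is a bijection $L(\sigma)\times[k]\to L(\pi)$.
\end{proposition}

\begin{proof}
Form a finite directed graph whose vertices are the labellings of the words in $\im\Down$. Draw an arrow from each labelling of $\Up(\bfb,t)$ to the word $\Down(\bfb,t)$ with the same labels. By Proposition~\ref{prop:cancel}, both ends are vertices, and each vertex has at most one arrow in and at most one arrow out. Arrows increase the sum of the letters, so the graph is a disjoint union of directed paths, some of which may be single vertices.

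The last vertices of the paths form $L(\pi)$, again by Proposition~\ref{prop:cancel}. A labelling of $\Down(\bfb,t)$ is a first vertex exactly when its $t$th label is not in $[h-1]$, that is, when this label is $h$. So step 1 is a bijection from $L(\sigma)\times[k]$ to the set of first vertices.

It remains to see that the algorithm follows the arrows. By the proof of Proposition~\ref{prop:cancel}, the wires crossing at position $t$ of $\Down(\bfb,t)$ cross nowhere else if this word is in $\red(\pi)$. Otherwise they cross at exactly one other position $t'$, and the word equals $\Up(\bfb',t')$ for some $\bfb'$. Step 3 replaces it by $\Down(\bfb',t')$, as required.
\end{proof}

The inverse follows the arrows backwards. Start with $t$ at the crossing of wires $r$ and $s$. While $a_t$ exceeds its label, subtract $1$ from $a_t$, and then move $t$ to the other crossing of the two wires which now cross at $t$. When $a_t$ equals its label, delete that letter and record $t$.

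\begin{proof}[Proof of Theorem~\ref{thm:bijection}]
Let $\pi_m$ be the dominant permutation whose diagram consists of the cells of $T$ containing $1,\ldots,m$. The set $L(\pi_0)$ contains only the empty word. Compose the bijections $L(\pi_{m-1})\times[m]\to L(\pi_m)$ of Proposition~\ref{prop:step} for $m=1,\ldots,k$.
\end{proof}

%=================================================================================
\section{The Markov growth process}
\label{sec:markov}

Algorithm~\ref{alg:insert bump} never reads a label, so it can be run on unlabelled words. Fix $T$ and $\pi_0,\ldots,\pi_k$ as above, and choose $t_m\in[m]$ uniformly and independently. Let $\bfa^{(0)}$ be the empty word. Obtain $\bfa^{(m)}$ by running the algorithm on $(\bfa^{(m-1)},t_m)$, where $r$ is the row of $T$ containing $m$. This is the random walk on the graph $\Lambda_T$ of~\cite{young}.

\begin{corollary}[Young \cite{young}]
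The words $\bfa^{(0)},\ldots,\bfa^{(k)}$ form a Markov chain, and $\bfa^{(m)}$ equals a given $\bfa\in\red(\pi_m)$ with probability $\mu(\bfa)/m!$.
\end{corollary}

\begin{proof}
Each word is determined by its predecessor and a new independent choice. By Theorem~\ref{thm:bijection}, exactly $\mu(\bfa)$ of the $m!$ sequences $(t_1,\ldots,t_m)$ lead to $\bfa$, one for each labelling.
\end{proof}

The labels also bound the running time. Each letter starts out equal to its label, and each use of step 3 increases one letter by $1$. If $\pi$ fixes every integer greater than $n$, the whole process therefore uses step 3 at most $kn$ times.

%=================================================================================
\section{Non-dominant permutations}
\label{sec:general}

This section is the only place where we quote outside results. We use two standard properties of Schubert polynomials~\cite[Chapter IV]{macdonald}. They form a basis of $\mathbb{Q}[z_1,z_2,\ldots]$ with $\mathfrak{S}_{\mathrm{id}}=1$, and they satisfy Monk's rule
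\[
z_r\,\mathfrak{S}_w=\sum_{x\,:\,\ell(w\tau_{r,x})=\ell(w)+1}\sgn(x-r)\,\mathfrak{S}_{w\tau_{r,x}}.
\]

\begin{corollary}[Macdonald \cite{macdonald}]
Every permutation $w$ satisfies $M(w)=\ell(w)!\,\mathfrak{S}_w(1,1,\ldots)$.
\end{corollary}

\begin{proof}
Let $\sigma$ be any permutation with $\ell(\sigma)=k-1$, and let $r$ be any wire. As in \eqref{eqn:subtract}, the total weight of the downward insertions exceeds that of the upward insertions by $kM(\sigma)$.

The count of preimages in the first paragraph of the proof of Proposition~\ref{prop:cancel} holds for any word of length $k$ for $\tau_{r,x}\sigma$, whether or not $\sigma$ is dominant. By (W1), such a word has net multiplicity $\sgn(x-r)$ if $\{r,x\}$ is inverted in $\tau_{r,x}\sigma$, and $0$ otherwise. Exchanging an inverted pair lowers $\ell$, so the first case occurs exactly when $\ell(\tau_{r,x}\sigma)>k-1$. Since the word has length $k$, this means that it is reduced. Hence
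\begin{equation}
\label{eqn:monk}
kM(\sigma)=\sum_{x\,:\,\ell(\tau_{r,x}\sigma)=k}\sgn(x-r)\,M(\tau_{r,x}\sigma).
\end{equation}

Define a linear functional by $\phi(\mathfrak{S}_w)=M(w^{-1})/\ell(w)!$. Monk's rule and \eqref{eqn:monk} give $\phi(z_rf)=\phi(f)$ for all $r$ and $f$. Since $\phi(1)=1$, the functional $\phi$ is evaluation at $(1,1,\ldots)$. Reversing words shows that $M(w^{-1})=M(w)$.
\end{proof}

The case of \eqref{eqn:monk} corresponding to the Lascoux--Sch\"utzenberger transition equation is proved with bounded bumps in~\cite[Section 4]{bhy}.

%=================================================================================
\section{Future work}

Proposition~\ref{prop:cancel} does not mention $\mu$, so it can be summed against other weights. For the Fomin--Kirillov weight $\prod_t(y+a_t)$ of~\cite{fomin-kirillov}, the factor $h-(h-1)$ in \eqref{eqn:subtract} stays equal to $1$ when $h>1$ and becomes $y+1$ when $h=1$. This agrees with the edge multiplicities in~\cite[Section 6]{young}. It would be interesting to evaluate the resulting sum just as directly, and to treat the $q$-analogue of~\cite{fomin-stanley} in the same way.

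\end{document}
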